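\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\FF}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\cone}{\mathcal C}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title{The volume of a random amoeba}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ki\c sisel and Welschinger proved that the expected area of the amoeba of a random complex plane curve of degree $d$ lies asymptotically between $\frac34(\log d)^2$ and $\frac32(\log d)^2$. We show that it equals $\frac32(\log(\pi d)+\gamma)^2+\mathrm{const}+o(1)$, where $\gamma$ is Euler's constant.

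More generally, we consider $k$ Gaussian polynomials in $n=2k$ variables with Newton polytope $dP$, where $P$ is a Delzant polytope with $V$ vertices. The expected volume of their amoeba is asymptotic to $V(k\log d)^n/n!$, and we compute the next term. The variance tends to a finite positive limit. The centered volume converges in law to a sum of $V$ independent copies of a random variable that depends only on $n$. For all $n\ge 2k$ we also find, up to a constant factor, the probability that a given point lies in the amoeba.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{amoeba} of a subvariety of $(\C^*)^n$ is its image under the map $\Log\zeta=(\log|\zeta_1|,\dots,\log|\zeta_n|)$ \cite{GKZ}. The amoeba of a plane curve of degree $d$ is unbounded, but its area is at most $\pi^2d^2/2$ by a theorem of Passare and Rullg\aa rd \cite{PR}. The bound is attained by Harnack curves \cite{MR}, and Mikhalkin \cite{Mi} extended it to varieties of half the ambient dimension. The subject of this paper is the volume of a \emph{typical} amoeba of high degree.

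Bayraktar and Ki\c sisel \cite{BK} showed that for $k$ Kostlan polynomials of degree $d$ in $2k$ variables, the expected volume counted with multiplicity is $\pi^{2k}d^k$. The volume itself is much smaller. For plane curves, Ki\c sisel and Welschinger \cite{KW} proved that
\begin{equation}\label{KW}
\big(\tfrac34-o(1)\big)(\log d)^2\le \E\Vol(\A)\le \tfrac32(\log d)^2+3(1+\log\pi)\log d+O(1).
\end{equation}
To our knowledge, the leading coefficient has remained undetermined, and for $k\ge2$ the order of growth has not been established. (Nisse \cite{Ni} has recently treated a different regime, that of random lines in a torus of growing dimension.) We determine the leading coefficient and the next one, for every $k$ and on every smooth projective toric variety. We also describe the fluctuations of the volume.

\subsection{Statement of results}\label{s-results}

Let $P\subset\R^n$ be a Delzant lattice polytope with $V$ vertices. Thus at each vertex $v$, the primitive edge vectors $e_{v,1},\dots,e_{v,n}$ form a basis of $\Z^n$. The polytope defines a smooth toric variety $X$ with an ample line bundle $L$, and $H^0(X,L^d)$ is the space of Laurent polynomials with exponents in $dP$. Fix a smooth Hermitian metric $h$ on $L$ that has positive curvature and is invariant under the compact torus.

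Each vertex gives a chart $\C^n\subset X$ with coordinates $z_j=\zeta^{e_{v,j}}$. In this chart we identify a section $g$ with the polynomial $\zeta^{-dv}g$ in $z$. Its squared length is then $|g(z)|^2e^{-d\varphi_v(z)}$, where $\varphi_v$ is smooth on $\C^n$. The matrices $(\partial_j\bar\partial_l\varphi_v)$ define a K\"ahler metric on $X$, and we put
\begin{equation}\label{Delta}
\Delta_v(z)=\det\big(\partial_j\bar\partial_l\varphi_v(z)\big)^{1/2}.
\end{equation}

Let $1\le k\le n/2$. We let $f=(f_1,\dots,f_k)$ consist of independent sections of $L^d$ whose coefficients in an $L^2$-orthonormal basis are independent standard complex Gaussians. We write $\A=\A(f)$ for the amoeba of $\{f=0\}$. When $P$ is the unit simplex and $\varphi_v=\log(1+|z|^2)$, this is the Kostlan ensemble used in \cite{BK,KW}.

Throughout, $d$ is sufficiently large. Positive constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $P,h,k$ and may change from line to line.

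The scaling limit of $f$ is the \emph{Bargmann--Fock map} $\FF:\C^n\to\C^k$. Its components are independent series $\sum_\alpha a_\alpha w^\alpha/\sqrt{\alpha!}$ with independent standard complex Gaussian coefficients. We write $p_\infty(s)=\Prob(s\in\A(\FF))$.

\subsubsection{The expected volume}
We begin with plane curves. Here and below, $\gamma$ is Euler's constant.

\begin{theo}\label{plane}
For a Kostlan plane curve of degree $d\to\infty$,
$$\E\Vol(\A)=\frac32\big(\log(\pi d)+\gamma\big)^2-\frac{\pi^2}{8}+3\beta+o(1),$$
where $\beta$ is given by the absolutely convergent integral
$$\beta=\int_{\R^2}\big(p_\infty(s)-1+\exp(-\pi e^{s_1+s_2})\big)\,ds .$$
\end{theo}

Thus the upper bound in \eqref{KW} has the correct leading term, and it exceeds the true value by $3(1-\gamma)\log d+O(1)$. In general we have:

\begin{theo}\label{mean}
Let $n=2k$ and $\kappa_k=\pi^k(2k)!/(2\cdot k!)$. Then
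$$\E\Vol(\A)=\frac1{n!}\sum_v\Big(k\log d+\log\big(\kappa_k\Delta_v(0)\big)+\gamma\Big)^n+O\big((\log d)^{n-2}\big).$$
\end{theo}

The leading term $V(k\log d)^n/n!$ does not depend on $h$. It depends on $P$ only through $V$, which is the Euler characteristic of $X$.

\subsubsection{Fluctuations}
For a bounded Borel set $B\subset\R^n$, put
\begin{equation}\label{xi}
\xi(B)=\Vol(\A(\FF)\cap B)-\E\Vol(\A(\FF)\cap B).
\end{equation}

\begin{theo}\label{fluct}
Let $n=2k$. As $B$ increases to $\R^n$, $\xi(B)$ converges in $L^2$ to a random variable $\xi$ with $0<\Var\xi<\infty$. If $\xi_1,\dots,\xi_V$ are independent copies of $\xi$, then as $d\to\infty$,
$$\Vol(\A)-\E\Vol(\A)\to\xi_1+\dots+\xi_V\quad\text{in law},$$
and $\Var\Vol(\A)\to V\Var\xi$.
\end{theo}

\subsubsection{Hitting probabilities}
These theorems rest on estimates for the function
$$p(t)=\Prob(t\in\A),\qquad t\in\R^n,$$
which is the probability that $f$ vanishes somewhere on the torus $T_t=\Log^{-1}(t)$.

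The normal cones $\cone_v=\{t:\langle e_{v,j},t\rangle\le0\text{ for all }j\}$ tile $\R^n$. For $t\in\cone_v$ we set
\begin{equation}\label{radii}
\tau_j=-\langle e_{v,j},t\rangle,\qquad r_j=\sqrt d\,e^{-\tau_j},\qquad s_j=\log r_j .
\end{equation}
In the coordinates $w=\sqrt d\,z$, the torus $T_t$ is the product of the circles $|w_j|=r_j$. The maps $t\mapsto\tau$ and $t\mapsto s$ preserve Lebesgue measure. When $t$ is fixed, we number the coordinates so that $r_1\ge\dots\ge r_n$, and we put
\begin{equation}\label{Lambda}
\nu(t)=\tau_1+\dots+\tau_{2k},\qquad \Lambda(t)=r_1\cdots r_{2k}=d^ke^{-\nu(t)}.
\end{equation}
The $\tau_j$ are the coefficients of $t$ in the primitive generators of $\cone_v$. Hence these definitions agree where two cones meet.

\begin{theo}\label{hit}
For all $n\ge2k$ and all $t\in\R^n$,
$$p(t)\asymp\min\{1,\Lambda(t)\},\qquad 1-p(t)\le C/\Lambda(t).$$
\end{theo}

\begin{cor}\label{shape}
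The set $S=\{\nu\le k\}$ is the limit shape of $\A/\log d$, in the following sense. For fixed $t$, we have $p(t\log d)\to1$ if $\nu(t)<k$, and $p(t\log d)\asymp d^{k-\nu(t)}$ if $\nu(t)>k$. If $n=2k$, then
$$\E\Vol\big(\A\,\triangle\,(\log d)S\big)=O\big((\log d)^{n-1}\big).$$
\end{cor}

The second term in Theorem \ref{mean} requires more than the order of magnitude of $p$. For $n=2k$, let $N(t)$ be the number of zeros of $f$ on $T_t$. This number is almost surely even. Put
\begin{equation}\label{eps}
\lambda(t)=\E N(t),\qquad \ep(t)=\frac{r_n}{\min\{1,r_{n-1}\}}.
\end{equation}

\begin{theo}\label{poisson}
Let $n=2k$. For all $t$, the total variation distance between the law of $N(t)/2$ and the Poisson law of mean $\lambda(t)/2$ is at most $C\lambda(t)\,\ep(t)^{1/20}$.
\end{theo}

\subsection{Examples}

\subsubsection{Example 1: projective space}
In the Kostlan ensemble, $V=n+1$ and $\Delta_v(z)=(1+|z|^2)^{-(n+1)/2}$. For plane curves, $S$ is the triangle with vertices $(-1,0),(0,-1),(1,1)$. For surfaces in $\C\mathbb P^4$ cut out by two equations of degree $d$,
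$$\E\Vol(\A)=\tfrac5{24}\big(2\log d+\log(6\pi^2)+\gamma\big)^4+O\big((\log d)^2\big).$$

\subsubsection{Example 2: the square}
Let $P=[0,1]^2$, with the product of the Fubini--Study metrics. Then $S=\{|t_1|+|t_2|\le1\}$ and $\E\Vol(\A)=2(\log(\pi d)+\gamma)^2+O(1)$. So a typical curve of bidegree $(d,d)$ has a larger amoeba than a typical plane curve of degree $2d$, although its Newton polygon is smaller.

\subsection{Methods of proof}
The starting point, as in \cite{KW}, is the identity $\E\Vol(\A)=\int p(t)\,dt$. The upper bound in \eqref{KW} comes from the inequality $p\le\min\{1,\lambda/2\}$. The lower bound comes from a barrier construction that requires both radii $r_1,r_2$ to be large. It therefore misses the tori that are long and thin, and these account for half of $S$.

We handle all tori at once by proving that $\Var N\le C\,\E N$, with a constant independent of the radii. This gives the leading term. Along most of the boundary of $(\log d)S$, the number $\ep(t)$ is small. There the zeros on $T_t$ come in close pairs, because a nearly straight arc that enters the smallest circle must also leave it. Distant pairs are almost independent, and so $p\approx1-e^{-\lambda/2}$. This is an instance of Poisson clumping \cite{Al}, which we make rigorous with the size-bias coupling form of the Chen--Stein method \cite{BHJ}. Finally, tori with a large radius move rapidly as $t$ varies, so they decorrelate. Only the tori near the $V$ fixed points of $X$ contribute to the limiting variance.

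\subsection{Brief outline and remarks}
Section \ref{s-back} collects facts about Bergman kernels and Kac--Rice formulas. Theorems \ref{hit} and \ref{poisson} are proved in Sections \ref{s-hit} and \ref{s-poisson}. We compute the mean in Section \ref{s-mean} and study the fluctuations in Section \ref{s-fluct}. An index of notation follows the last section.

We do not have closed forms for $\beta$ or $\Var\xi$. For $n\ge4$ we do not identify the terms of the mean beyond the second. The exponent $1/20$ has not been optimized.

\section{Background}\label{s-back}

\subsection{Bergman kernels}
Let $\Pi_d$ be the kernel of the orthogonal projection onto $H^0(X,L^d)$. Let $D(x,y)$ be $\sqrt d$ times the Riemannian distance on $X$. We use two known estimates:
\begin{align}
|\Pi_d(x,x)|&=(d/\pi)^n\big(1+O(d^{-1})\big)\quad\text{in }C^2(X),\label{diag}\\
|\Pi_d(x,y)|&\le Cd^ne^{-cD(x,y)}.\label{off}
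\end{align}
For the first see \cite{Ca,Ze}, and for the second see \cite{MM}. For a $k$-tuple $g$ of sections we write $\|g\|(x)=(\pi/d)^{n/2}|g(x)|_{h^d}$.

Fix a vertex $v$, write $\varphi=\varphi_v$, and use the coordinates $w=\sqrt d\,z$. On the polydisc $\{|w_j|\le3\sqrt d\}$, the Euclidean distance is comparable to $D$. Balls $B(x,R)$, neighborhoods and volumes of tori are Euclidean unless we say otherwise.

Let $\mathcal K_d(z)=\E|f_1(z)|^2=|\Pi_d(z,z)|e^{d\varphi(z)}$. For $x=\sqrt d\,z$ with all $|z_j|\le2$, the \emph{local representative} of $g$ at $x$ is the entire map
\begin{equation}\label{frame}
G_x(u)=\frac{g(z+u/\sqrt d)}{\mathcal K_d(z)^{1/2}}
\exp\Big(-\sqrt d\sum\partial_j\varphi(z)u_j-\tfrac12\sum\partial_j\partial_l\varphi(z)u_ju_l\Big).
\end{equation}
We denote the local representative of $f$ by $F_x$, and its $1$-jet by $j_x=(F_x(0),dF_x(0))$. The vector $F_x(0)$ is a standard complex Gaussian.

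Put $Q_z(u,u')=\sum\partial_j\bar\partial_l\varphi(z)u_j\bar u'_l$. By \eqref{diag} and Taylor's formula, for bounded $u$ we have
\begin{equation}\label{norms}
|G_x(u)|^2=\|g\|(x+u)^2\,e^{Q_z(u,u)}\big(1+O(d^{-1/2})\big).
\end{equation}
Hence the covariance kernel of a component of $F_x$ is $e^{Q_z(u,u')}+o(1)$ on the diagonal $u=u'$. This kernel is locally bounded and holomorphic in $(u,\bar u')$. By Montel's theorem, the same asymptotics holds locally uniformly in $(u,u')$, with all derivatives, and uniformly in $x$. This is the scaling limit of \cite{BSZ}. Together with \eqref{off} and Cauchy's estimates, it gives the following facts, uniformly in $x,y,d$.
\begin{enumerate}
\item[(F1)] For fixed $R$, every moment of $\|F_x\|_{C^2(B(0,R))}$ is bounded. This remains true if $f$ is conditioned to vanish at finitely many points, since conditioning lowers the variance at every point.
\item[(F2)] The covariance matrix of $j_x$ lies between $cI$ and $CI$.
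\item[(F3)] The covariances between $j_x$ and $j_y$ are $O(e^{-c|x-y|})$.
\end{enumerate}

\begin{lem}\label{small}
For $0<\eta\le1$, the probability that $\|f\|\le\eta$ somewhere in $B(x,\eta)$ is at most $C\eta^{2k}$.
\end{lem}

\begin{proof}
Gaussian regression gives $F_x(u)=b(u)F_x(0)+G(u)$, where $G$ is independent of $F_x(0)$ and $G(0)=0$. The scalar function $b$ is a covariance, and it tends to $1$ uniformly on the unit ball. The event in question therefore implies $|F_x(0)|\le C\eta(1+\|G\|_{C^1(B(0,1))})$. Now condition on $G$ and use (F1).
\end{proof}

\subsection{Kac--Rice formulas}
Let $T$ be a \emph{coordinate torus} in $\{|w_j|\le\sqrt d\}$. By this we mean the product of $2k$ circles $|w_j|=r_j$, where $r_1\ge\dots\ge r_{2k}$, with a point in the remaining coordinates. For $x\in T$ and $\delta>0$, the $2k$-dimensional volume satisfies
\begin{equation}\label{area}
|T\cap B(x,\delta)|\asymp\prod_{j\le2k}\min\{\delta,r_j\}.
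\end{equation}

Evaluation at each point is surjective. So by Sard's theorem, $0$ is almost surely a regular value of $f|_T:T\to\C^k$. This map has degree zero because its target is not compact. Hence the number $N_T$ of its zeros is almost surely finite and even.

Let $J(x)$ be the absolute value of the real determinant of $dF_x(0)$ restricted to the tangent space of $T$ at $x$. For measurable $\Psi\ge0$, the Kac--Rice formula reads
\begin{equation}\label{KR}
\E\sum_{x\in T,\,f(x)=0}\Psi(f,x)=\pi^{-k}\int_T\E\big[J(x)\Psi(f,x)\,\big|\,f(x)=0\big]\,dx .
\end{equation}
See \cite[Chapter 6]{AW}. In our finite-dimensional setting, this is the coarea formula on $\{(f,x):f(x)=0\}$. By (F2), the intensity $\rho_1(x)=\pi^{-k}\E[J(x)\mid f(x)=0]$ satisfies $\rho_1\asymp1$. Therefore
\begin{equation}\label{EN}
\E N_T\asymp|T|\asymp r_1\cdots r_{2k}.
\end{equation}

Likewise, ordered pairs of distinct zeros have intensity
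\begin{equation}\label{rho2}
\rho_2(x,y)=\pi_{x,y}\,\E\big[J(x)J(y)\,\big|\,f(x)=f(y)=0\big],
\end{equation}
where $\pi_{x,y}$ is the density of $(F_x(0),F_y(0))$ at the origin. This density exists by the proof of Lemma \ref{two} below. The right side of \eqref{rho2} is unchanged when a local representative is multiplied by a deterministic nonvanishing holomorphic function.

\begin{lem}\label{lam}
Let $n=2k$, $t\in\cone_v$ and $z\in T_t$. Then
$$\lambda(t)/2=\kappa_k\,\Delta_v(z)\,\Lambda(t)\,\big(1+O(d^{-1})\big).$$
\end{lem}

\begin{proof}
Parametrize $T_t$ by the arguments $\theta_j$ of the $z_j$. Conditionally on $f(z)=0$, the vector $\mathcal K_d^{-1/2}(\partial f_i/\partial\theta_j)_j$ has covariance matrix $\Sigma=(z_j\bar z_l\,\partial_j\bar\partial_l\log\mathcal K_d)$. Since $\mathcal K_d$ is torus invariant, $\Sigma$ is real and constant on $T_t$. The real Jacobian matrix thus has the law of the product of $\Sigma^{1/2}$ and an $n\times n$ matrix of independent real Gaussians of variance $\frac12$. The expected absolute determinant of the latter is
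$$\prod_{j=1}^n\frac{\Gamma(\frac{j+1}2)}{\Gamma(\frac j2)}=\frac{(2k)!}{4^kk!}.$$
Hence $\lambda=(2\pi)^n\pi^{-k}\frac{(2k)!}{4^kk!}\sqrt{\det\Sigma}=2\kappa_k\sqrt{\det\Sigma}$. By \eqref{diag}, we have $\sqrt{\det\Sigma}=d^k|z_1\cdots z_n|\Delta_v(z)(1+O(d^{-1}))$.
\end{proof}

For Kostlan plane curves, this agrees with the Crofton formula used in \cite{KW}.

\subsection{The limit at the fixed points}
Fix a numbering of the coordinates at each vertex, and use $s$ as a coordinate on $\cone_v=\{s_j\le\frac12\log d\}$. Let $I_{d,v}(s)$ be the indicator of the event that the point of $\cone_v$ with coordinate $s$ lies in $\A$.

\begin{lem}\label{limit}
There are vectors $m_v\in\R^n$, and a coupling of the systems $f$ for all $d$ with independent copies $\FF_v$ of $\FF$, with the following property. For each $v$ and $s$, almost surely $I_{d,v}(s)$ converges to the indicator of $\{s+m_v\in\A(\FF_v)\}$. In the Kostlan case, $m_v=0$.
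\end{lem}

\begin{proof}
By invariance, $(\partial_j\bar\partial_l\varphi_v(0))$ is diagonal. Write its entries as $e^{2m_{v,j}}$. The local representative at $w=0$ converges in law, locally uniformly, to $w\mapsto\FF((e^{m_{v,j}}w_j)_j)$. By \eqref{off}, the convergence holds jointly in $v$, with independent limits. Skorokhod's theorem makes it almost sure.

The vector $\FF(0)$ has a density and is independent of $\FF-\FF(0)$. By Sard's theorem, the zeros of $\FF$ on a given torus are almost surely regular. Both the existence of a regular zero and the absence of zeros persist under $C^1$-small perturbations.
\end{proof}

\section{Hitting probabilities: proof of Theorem \ref{hit}}\label{s-hit}

\subsection{The two-point function}
Let $T$ be a coordinate torus and put $r_*=\min\{1,r_{2k}\}$.

\begin{lem}\label{two}
There is a constant $R_0\ge1$ such that for distinct $x,y\in T$ and $\delta=|x-y|$:
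\begin{enumerate}
\item[i)] $|\rho_2(x,y)-\rho_1(x)\rho_1(y)|\le Ce^{-c\delta}$ if $\delta\ge R_0$;
\item[ii)] $\rho_2(x,y)\le C\delta^{-2k}\min\{1,\delta/r_*\}$ if $\delta\le R_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By (F2) and (F3), if $R_0$ is large then the covariance of $(j_x,j_y)$ lies in a fixed compact convex set of positive definite matrices. The number $\rho_2$ is the integral of $J(x)J(y)$ against the corresponding Gaussian density, over the subspace where both values vanish. Differentiating under the integral shows that it is a uniformly Lipschitz function of the covariance on this set. Deleting the off-diagonal blocks turns it into $\rho_1(x)\rho_1(y)$. Now apply (F3).

(ii) We use the representative $F_x$ at both points. Write $y=x+\delta e$. Each component of the pair
$$\big(F_x(0),\ \delta^{-1}(F_x(\delta e)-F_x(0))\big)$$
has covariance $\operatorname{diag}\big(1,\delta^{-2}(\exp(\delta^2Q_z(e,e))-1)\big)+o(1)$. The error is uniform in $\delta\in(0,R_0]$, because the covariance kernel converges with its derivatives. So the density of $(F_x(0),F_x(\delta e))$ is at most $C\delta^{-2k}$.

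Let $M=\|F_x\|_{C^2(B(0,R_0))}$. Both Jacobians are at most $CM^{2k}$, so (F1) gives $\rho_2\le C\delta^{-2k}$.

Now suppose that $\delta\le r_*$ and $f(x)=f(y)=0$. Taylor's formula gives $|dF_x(0)e|\le CM\delta$. A chord of length $l$ in a circle of radius $r$ has normal component $l^2/2r$ at its endpoint. Hence the component of $e$ normal to $T$ at $x$ has length at most $\delta/2r_*$. The tangential component $e'$ therefore satisfies $|e'|\ge\frac12$ and $|dF_x(0)e'|\le CM\delta/r_*$. Thus $J(x)\le CM^{2k}\delta/r_*$, which gives the extra factor.
\end{proof}

\begin{prop}\label{varN}
Every coordinate torus satisfies $\Var N_T\le C\,\E N_T$. Moreover, if $x\in T$ and $r_{2k}\le\delta_0\le1\le R$, then
\begin{equation}\label{mid}
\int_{\{y\in T:\ \delta_0\le|y-x|\le R\}}\rho_2(x,y)\,dy\le C\big(r_{2k}/\delta_0+R^{2k-1}r_{2k}\big).
\end{equation}
\end{prop}

\begin{proof}
For $\delta\le R_0$, \eqref{area} gives $|T\cap B(x,\delta)|\le C\delta^{2k}\min\{1,r_*/\delta\}$. By Lemma \ref{two}(ii), the integral of $\rho_2(x,\cdot)$ over the shell $\delta/2\le|y-x|\le\delta$ is at most
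$$C\min\{\delta/r_*,\ r_*/\delta\}.$$
The sum of these bounds over dyadic $\delta$ is bounded independently of $r_*$. Also $\int_Te^{-c|x-y|}dy\le C$, by \eqref{area}. Therefore
$$\Var N_T=\E N_T+\iint_{T\times T}\big(\rho_2(x,y)-\rho_1(x)\rho_1(y)\big)\,dx\,dy\le C|T|,$$
and the first claim follows from \eqref{EN}. In \eqref{mid}, the shells with $\delta_0\le\delta\le R_0$ contribute $O(r_{2k}/\delta_0)$. On the rest of the domain, $\rho_2\le C$ and we use \eqref{area}.
\end{proof}

\subsection{Completion of the proof}
The torus $T_t$ contains a coordinate torus $T$ with radii $r_1,\dots,r_{2k}$. By the Cauchy--Schwarz inequality and Proposition \ref{varN},
$$p(t)\ge\frac{(\E N_T)^2}{\E N_T^2}\ge\frac{\E N_T}{\E N_T+C}.$$
By \eqref{EN}, this gives $p\ge c\min\{1,\Lambda\}$ and $1-p\le C/\Lambda$.

It remains to prove that $p\le C\Lambda$ when $\Lambda<1$. In this case $\eta:=r_{2k}<1$. The circles of index $j>2k$ have radius at most $\eta$, so $T_t$ is covered by $C\Lambda\eta^{-2k}$ balls of radius $\eta$. Lemma \ref{small} completes the proof of Theorem \ref{hit}. \qed

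\medskip
The first statement of Corollary \ref{shape} follows at once. For $n=2k$, the expected volume of the symmetric difference is at most
$$C\int_{\R^n}\min\{\Lambda,\Lambda^{-1}\}\,dt\le C\int_0^\infty e^{-|u-k\log d|}u^{n-1}du=O\big((\log d)^{n-1}\big).$$

\section{Poisson approximation: proof of Theorem \ref{poisson}}\label{s-poisson}

From now on, $n=2k$. In this section $T=T_t$, and $N(g)$ denotes the number of zeros of $g$ on $T$.

We shall use the following elementary fact. If a random real $n\times n$ matrix $A$ has density at most $Ce^{-c|A|^2}$, then its least singular value satisfies
\begin{equation}\label{sing}
\Prob(\sigma_{\min}(A)\le b)\le Cb .
\end{equation}
Indeed, on this event some column lies within $\sqrt n\,b$ of the span of the others.

\subsection{Stability of the number of zeros}
The next lemma is a quantitative form of Bulinskaya's lemma, in the spirit of \cite{NS}.

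\begin{lem}\label{stable}
Suppose that all radii of $T$ lie in $[1/Q,Q]$, where $Q\ge2$, and let $0<\eta\le1$. Outside an event of probability at most $CQ^{n+1}\eta^{1/2}$, the following holds. If $y\in T$ and $g$ is any $k$-tuple of holomorphic sections with $\|g\|\le\eta$ on $B(y,2)$, then $y$ is not a degenerate zero of $(f+g)|_T$.
\end{lem}

\begin{proof}
We may assume that $\eta\le1/Q$, since otherwise the bound is trivial. Choose an $\eta$-net of $T$ with at most $C(Q/\eta)^n$ points, and put $M=\eta^{-1/(2n+2)}$.

Suppose that $y$ is a degenerate zero for some such $g$, and let $x$ be a point of the net with $|x-y|\le\eta$. By \eqref{norms} and Cauchy's estimates, $|F_x(y-x)|\le C\eta$ and $|dF_x(y-x)e|\le C\eta$ for some unit vector $e$ tangent to $T$ at $y$. There is a unit tangent vector at $x$ within $Q\eta$ of $e$. Let $A$ be the restriction of $dF_x(0)$ to the tangent space at $x$. Then either $\|F_x\|_{C^2(B(0,1))}>M$, or
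$$|F_x(0)|\le CM\eta\quad\text{and}\quad\sigma_{\min}(A)\le CMQ\eta.$$
The first alternative has probability at most $C\eta^{n+1}$, by (F1). By (F2) and \eqref{sing}, the second has probability at most $C(M\eta)^nMQ\eta=CQ\eta^{n+1/2}$. Summing over the net proves the lemma.
\end{proof}

Outside this exceptional event we have two consequences.
\begin{enumerate}
\item[(S1)] If $\|g\|\le\eta$ on the $2$-neighborhood of $T$, then $N(f+g)=N(f)$.
\item[(S2)] If $\|g\|\le\eta$ on the $2$-neighborhood of $T\setminus B(x,R)$, and $\|f\|>\eta$ on $T\cap\partial B(x,R)$, then $f$ and $f+g$ have equally many zeros on $T\setminus B(x,R)$.
\end{enumerate}
In both cases the zeros of $f+\vartheta g$, for $0\le\vartheta\le1$, are nondegenerate and avoid the boundary. By compactness and the implicit function theorem, their number is constant.

\subsection{Close pairs of zeros}
With $\ep=\ep(t)$, put
$$\delta_0=r_n/\sqrt\ep=\sqrt\ep\,\min\{1,r_{n-1}\},\qquad M=\ep^{-1/20}.$$

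\begin{lem}\label{pair}
Let $\ep$ be smaller than a constant depending only on $n$, and let $x\in T$. Let $G:B(0,1)\to\C^k$ satisfy $G(0)=0$ and $\|G\|_{C^2}\le M$. Suppose that the restriction $A$ of $dG(0)$ to the tangent space of $T$ at $x$ has $\sigma_{\min}(A)\ge1/M$. Then $G(\cdot-x)$ has at most two zeros on $T\cap B(x,\delta_0)$.
\end{lem}

\begin{proof}
After rotating the coordinates, we may assume that $x_j=r_j$. For $\theta\in\R^n$ and $a\in\R$ with $|\theta|\le2$ and $|a|\le2\sqrt\ep$, define $u=u(\theta,a)$ by
$$u_j=r_j\big(e^{i\delta_0\theta_j/r_j}-1\big)\quad(j<n),\qquad u_n=\delta_0(a+i\theta_n).$$
Every point of $T\cap B(x,\delta_0)$ equals $x+u(\theta,a)$ for some such $(\theta,a)$ satisfying
\begin{equation}\label{circle}
(a+\sqrt\ep)^2+\theta_n^2=\ep .
\end{equation}
Let $\Phi(\theta,a)=\delta_0^{-1}G(u(\theta,a))$. Then $\Phi(0,0)=0$ and $\partial_\theta\Phi(0,0)=A$. The first derivatives of $\Phi$ are $O(M)$. Its second derivatives are $O(M\delta_0+M\delta_0/r_{n-1})=O(M\sqrt\ep)$.

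For fixed $a$, the map $\theta\mapsto\theta-A^{-1}\Phi(\theta,a)$ has Lipschitz constant $O(M^2\sqrt\ep)$ and moves the origin by $O(M^2\sqrt\ep)$. It is therefore a contraction of $\{|\theta|\le2\}$ into its interior. So $\Phi(\cdot,a)$ has exactly one zero $\theta(a)$. Implicit differentiation gives
$$|\theta'|\le CM^2,\qquad|\theta''|\le CM^6\sqrt\ep=C\ep^{1/5}.$$
The second derivative of $(a+\sqrt\ep)^2+\theta_n(a)^2$ is thus at least $2-C\ep^{1/5}>0$. Hence \eqref{circle} has at most two solutions along this curve.
\end{proof}

\subsection{The coupling}
Write $\lambda=\lambda(t)$. Both laws in Theorem \ref{poisson} give mass at least $1-\lambda/2$ to $0$. We may therefore assume that $\ep$ is smaller than any fixed constant. We may also assume that $\lambda\le1/\ep$, since otherwise the bound is trivial. As $r_n\le\ep$ and $r_1r_n^{n-1}\le C\lambda$, all radii then lie in $[1/Q,Q]$ with $Q=Cr_n^{-n}$.

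For $x\in T$, let $\mathcal E_x$ be the linear map $j\mapsto\E[f\mid j_x=j]$. By (F2) and (F3),
\begin{equation}\label{peak}
\|\mathcal E_x(j)\|(y)\le C|j|e^{-c|x-y|}.
\end{equation}
Independently of $f$, choose a point $x\in T$ with density $\rho_1/\lambda$, and then a jet $j^*$. The law of $j^*$ is the conditional law of $j_x$ given $f(x)=0$, weighted by $J(x)$ and normalized. Its derivative part has density at most $Ce^{-c|A|^2}$. Put
$$g=\mathcal E_x(j^*-j_x),\qquad f^*=f+g .$$
The jet of $f^*$ at $x$ is $j^*$. Since $f-\mathcal E_x(j_x)$ is independent of $j_x$ for each $x$, formula \eqref{KR} becomes
\begin{equation}\label{palm}
\E\sum_{y\in T,\,f(y)=0}\Psi(f,y)=\lambda\,\E\Psi(f^*,x).
\end{equation}
In particular, the law of $f^*$ is absolutely continuous with respect to that of $f$. So $N(f^*)$ is almost surely even.

\begin{lem}\label{plus2}
$\Prob\big(N(f^*)\ne N(f)+2\big)\le C\ep^{1/20}$.
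\end{lem}

\begin{proof}
Put $R=r_n^{-1/2n}$ and $\eta=r_n^{2n^2+2n+2}$. We claim that each of the following statements fails with probability $O(\ep^{1/20})$.

(a) \emph{$f^*$ has one or two zeros on $T\cap B(x,\delta_0)$.} It vanishes at $x$. By (F1), \eqref{peak} and \eqref{sing}, its local representative satisfies the hypotheses of Lemma \ref{pair}, except with probability $O(1/M)$.

(b) \emph{$f^*$ has no zero $y\in T$ with $\delta_0\le|y-x|\le R$.} By \eqref{palm}, the expected number of such zeros is $\lambda^{-1}$ times the integral of $\rho_2$ over the corresponding pairs. By \eqref{mid} and \eqref{EN}, this is $O(\sqrt\ep+\sqrt{r_n})$.

(c) \emph{$\|f\|>\eta$ on $T\cap\overline{B(x,R)}$.} By \eqref{area}, this set is covered by $C\eta^{-n}R^{n-1}r_n$ balls of radius $\eta$. Since $x$ is independent of $f$, Lemma \ref{small} bounds the probability of failure by $C\sqrt{r_n}$.

(d) \emph{The conclusion of Lemma \ref{stable} holds.} Here $Q^{n+1}\eta^{1/2}\le Cr_n$.

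(e) \emph{$\|g\|\le\eta$ on the $2$-neighborhood of $T\setminus B(x,R)$.} We have $|j^*-j_x|\le1/r_n$ except with probability $O(r_n)$. In that case \eqref{peak} gives the bound $Cr_n^{-1}e^{-c(R-2)}$, which is less than $\eta$ for small $\ep$.

When all five statements hold, (S2) shows that $N(f^*)-N(f)$ is $1$ or $2$. By parity, it is $2$.
\end{proof}

\subsection{Completion of the proof}
Put $W=N(f)/2$, $W^*=N(f^*)/2$ and $m=\lambda/2$, and let $\mathrm{Po}_m$ be the Poisson law of mean $m$. For every set $E\subset\Z_{\ge0}$, the Stein equation
$$m\psi(j+1)-j\psi(j)=\mathbf 1_E(j)-\mathrm{Po}_m(E)\qquad(j\ge0)$$
has a solution with $|\psi|\le1$ \cite[Lemma 1.1.1]{BHJ}. By \eqref{palm}, $\E[W\psi(W)]=m\,\E\psi(W^*)$. Hence
$$|\Prob(W\in E)-\mathrm{Po}_m(E)|=m\,\big|\E[\psi(W+1)-\psi(W^*)]\big|\le\lambda\,\Prob(W^*\ne W+1).$$
Theorem \ref{poisson} now follows from Lemma \ref{plus2}. \qed

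\section{The expected volume: proofs of Theorems \ref{plane} and \ref{mean}}\label{s-mean}

Write $p=1-e^{-\lambda/2}+\mathcal R$. We integrate the two parts separately.

\subsection{The remainder}
Since $\lambda\asymp\Lambda$, Theorems \ref{hit} and \ref{poisson} give
$$|\mathcal R|\le C\min\{\Lambda\ep^{1/20},\Lambda,\Lambda^{-1}\}
\le C\min\{1,\ep\}^{1/60}\min\{\Lambda,\Lambda^{-1}\}^{1/3}.$$
If $r_{n-1}\le1$, then $\ep=e^{-|s_n-s_{n-1}|}$. If $r_n\le1<r_{n-1}$, then $\ep=e^{-|s_n|}$. If $r_n>1$, then $|s_n|\le\sum s_j=\log\Lambda$. So in all cases
\begin{equation}\label{rem}
|\mathcal R|\le Ce^{-c|s_1+\dots+s_n|}\big(e^{-c|s_n|}+e^{-c|s_n-s_{n-1}|}\big).
\end{equation}

We integrate over a sector $s_n\le\dots\le s_1\le\frac12\log d$ of a cone $\cone_v$. As linear coordinates we take $s_1,\dots,s_{n-2}$, the sum $u=\sum s_j$, and either $s_n$ or $s_n-s_{n-1}$, according to the term of \eqref{rem}. For given $u$, each $s_j$ ranges over an interval of length at most $n\log d+|u|$. Therefore
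\begin{equation}\label{remint}
\int_{\R^n}|\mathcal R|\,dt=O\big((\log d)^{n-2}\big).
\end{equation}

\subsection{The main term}
Fix $v$, and use $\tau\in\R_{\ge0}^n$ as a coordinate on $\cone_v$. Put
$$a_v=\log\big(\kappa_k\Delta_v(0)d^k\big),\qquad
q(\tau)=\log\frac{\Delta_v(e^{-\tau_1},\dots,e^{-\tau_n})}{\Delta_v(0)},$$
and let $\Theta(u)=1-\exp(-e^u)$. By Lemma \ref{lam},
$$1-e^{-\lambda/2}=\Theta\Big(a_v-\sum\tau_j+q(\tau)+O(d^{-1})\Big).$$
We have $0\le\Theta'(u)\le Ce^{-|u|}$ and $|q(\tau)|\le C\sum e^{-\tau_j}$. Deleting the term $O(d^{-1})$ changes the integral over $\cone_v$ by $O(d^{-1}(\log d)^{n-1})$. Deleting $q$ then changes it by at most
\begin{equation}\label{qerr}
C\sum_l\int_{\R_{\ge0}^n}e^{-\tau_l}e^{-|a_v-\sum\tau_j|}\,d\tau=O\big((\log d)^{n-2}\big).
\end{equation}

Let $Y$ be a standard Gumbel variable. Thus $\Prob(Y>u)=\Theta(-u)$, $\E Y=\gamma$ and $\Var Y=\pi^2/6$. What remains is
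\begin{equation}\label{gumbel}
\int_0^\infty\Theta(a_v-u)\frac{u^{n-1}\,du}{(n-1)!}=\frac{\E(a_v+Y)_+^n}{n!}=\frac{(a_v+\gamma)^n}{n!}+O(a_v^{n-2}).
\end{equation}
Summing over $v$ and adding \eqref{remint} proves Theorem \ref{mean}. \qed

\subsection{The constant term for plane curves}
For Kostlan plane curves there are three vertices, $a_v=\log(\pi d)$, and
$$q(\tau)=-\tfrac32\log(1+e^{-2\tau_1}+e^{-2\tau_2}).$$
We evaluate the three contributions of a vertex up to $o(1)$.

First, the integral \eqref{gumbel} equals $\frac12(a_v+\gamma)^2+\pi^2/12+o(1)$.

Second, consider the correction due to $q$ on the half $\tau_1\le\tau_2$ of the quadrant. In the coordinates $\tau_1$ and $u=a_v-\tau_1-\tau_2$, its integrand is dominated by $Ce^{-\tau_1-|u|}$. Since $\tau_2\to\infty$ for fixed $(\tau_1,u)$, the correction tends to
$$\int_0^\infty\!\!\int_\R\big[\Theta(u+q(\tau_1,\infty))-\Theta(u)\big]\,du\,d\tau_1
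=\int_0^\infty q(\tau_1,\infty)\,d\tau_1=-\frac{\pi^2}{16}.$$
The other half contributes the same amount.

Third, for $n=2$ the bound \eqref{rem} is integrable over $\{s_2\le s_1\}$ and independent of $d$. By Lemmas \ref{lam} and \ref{limit}, $\mathcal R$ converges for fixed $s$ to $p_\infty(s)-1+\exp(-\pi e^{s_1+s_2})$. Hence $\int_{\cone_v}\mathcal R\to\beta$, and the integral defining $\beta$ converges absolutely.

Each vertex therefore contributes $\frac12(\log(\pi d)+\gamma)^2-\pi^2/24+\beta+o(1)$. This proves Theorem \ref{plane}. \qed

\section{Fluctuations: proof of Theorem \ref{fluct}}\label{s-fluct}

\subsection{Decay of correlations}
Let $I_t$ be the indicator of $\{t\in\A\}$, and put
\begin{equation}\label{height}
H(t)=1+\max_j|s_j|.
\end{equation}
The function $H$ is Lipschitz on $\R^n$, uniformly in $d$, and $\Vol\{H\le K\}\le CK^n$.

\begin{lem}\label{decor}
Let $H(t')\le H(t)=H$, and let $D=D(T_t,T_{t'})$. Then $|\Cov(I_t,I_{t'})|\le Ce^{(n+1)H-cD}$.
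\end{lem}

\begin{proof}
We split $f$ into independent local pieces, as is done with white noise for stationary fields (see, e.g., \cite{MV}). Let $U,U'\subset X$ be the open neighborhoods of radius $D/2$ of the two tori, in the distance $D(\cdot,\cdot)$. Let $U''$ be the rest of $X$. The operators $\Pi_d\mathbf 1_U\Pi_d$, $\Pi_d\mathbf 1_{U'}\Pi_d$ and $\Pi_d\mathbf 1_{U''}\Pi_d$ on $H^0(X,L^d)$ are nonnegative, and their sum is the identity. So we may realize $f$ as a sum $f_U+f_{U'}+f_{U''}$ of independent Gaussian systems with these covariance operators.

For $x$ in the $3$-neighborhood of $T_t$, \eqref{off} gives
$$\E\|f-f_U\|(x)^2=k(\pi/d)^n\int_{X\setminus U}|\Pi_d(x,y)|^2\,dy\le Ce^{-c_1D}$$
for some constant $c_1>0$. The radii of $T_t$ lie in $[1/Q,Q]$, where $Q=e^H$. By \eqref{norms} and the mean value inequality, the supremum of $\|f-f_U\|^2$ over the $2$-neighborhood of $T_t$ has expectation at most $CQ^ne^{-c_1D}$.

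We apply Markov's inequality and (S1) with $\eta=e^{-c_1D/4}$. Except with probability $CQ^{n+1}e^{-c_1D/8}$, the variable $I_t$ equals the indicator that $f_U$ has a zero on $T_t$. The same holds for $I_{t'}$ and $f_{U'}$. These two new indicators are independent, and the lemma follows.
\end{proof}

\begin{prop}\label{tail}
For all $K\ge1$,
$$\iint_{\max\{H(t),H(t')\}\ge K}|\Cov(I_t,I_{t'})|\,dt\,dt'\le Ce^{-cK}.$$
\end{prop}

\begin{proof}
It suffices to show that for fixed $t\in\cone_v$, with $H=H(t)$,
\begin{equation}\label{inner}
\int_{H(t')\le H}|\Cov(I_t,I_{t'})|\,dt'\le CH^ne^{-cH}.
\end{equation}
The domain has volume $O(H^n)$, so we may assume that $H$ is large. By Theorem \ref{hit},
$$|\Cov(I_t,I_{t'})|\le\min\{p(t),1-p(t)\}\le Ce^{-|\sum s_j|}.$$
This proves \eqref{inner} when $|\sum s_j|\ge(H-1)/2$.

In the remaining case, we use the fact that $s_1=H-1$ or $s_n=-(H-1)$. Either way, it follows that $s_1\ge(H-1)/2n$. In particular, $H\le C\log d$.

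By Lemma \ref{decor}, there is a constant $C_1$ such that the covariance is $O(e^{-H})$ unless $D(T_t,T_{t'})\le C_1H$. Consider a point $t'$ of the domain that satisfies this inequality. The Riemannian distance between the two tori is $O(d^{-1/2}\log d)$. So $T_{t'}$ lies in the polydisc $\{|z_j|\le2\}$ of the chart at $v$. Let $e^{s_j'}$ be its radii in the coordinates $w$ of that chart. Then $|e^{s_1'}-e^{s_1}|\le CH$, and therefore
$$|s_1'-s_1|\le CHe^{-H/2n}.$$
Moreover, $t'$ is within a bounded distance of $\cone_v$. The functions $1+\max|s_j'|$ and $H(t')$ are Lipschitz in $t'$ and agree on $\cone_v$, so $\max|s_j'|\le H+C$. These points $t'$ thus fill a set of volume $O(H^ne^{-H/2n})$, which proves \eqref{inner}.
\end{proof}

\subsection{Convergence}
By Lemma \ref{limit}, Proposition \ref{tail} and Fatou's lemma, the covariance of the indicators of $\{s\in\A(\FF)\}$ and $\{s'\in\A(\FF)\}$ is absolutely integrable on $\R^n\times\R^n$. Hence $\xi(B)$ converges in $L^2$ as $B$ increases to $\R^n$. The limit $\xi$ does not depend on the exhaustion.

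Fix $K$ and let $B_K=[-K,K]^n$. For large $d$, the set $\{H\le K+1\}$ is the disjoint union of the cubes $\{s\in B_K\}$ in the $V$ cones. By Lemma \ref{limit}, Fubini's theorem and bounded convergence, the centered volume of $\A\cap\{H\le K+1\}$ converges in $L^2$, under the coupling, to
$$\sum_v\xi_v(B_K+m_v).$$
Here $\xi_v(\cdot)$ is defined by \eqref{xi} with $\FF_v$ in place of $\FF$. By Proposition \ref{tail}, the volume of the rest of $\A$ has variance at most $Ce^{-cK}$, uniformly in $d$. Letting $K\to\infty$, we conclude that $\Vol(\A)-\E\Vol(\A)\to\sum_v\xi_v$ in $L^2$ under the coupling. This gives both convergence statements of Theorem \ref{fluct}.

\subsection{Positivity of the variance}
It remains to show that $\xi$ is not almost surely zero. We shall see that adding a large constant to $\FF$ lowers the mean of $\xi$.

Let $a$ be large and put $\ell=\log a$. Let $\FF^a=\FF+(a,0,\dots,0)$, and let $p^a(s)=\Prob(s\in\A(\FF^a))$. Only one Gaussian coefficient has been shifted. So the law of $\FF^a$ has a square integrable density $\Xi$ with respect to that of $\FF$, and
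\begin{equation}\label{shift}
\E[\xi\,\Xi]=\lim_{K\to\infty}\int_{B_K}(p^a-p_\infty)\,ds .
\end{equation}

For entire maps, we use the norm $\|g\|(x)=|g(x)|e^{-|x|^2/2}$ and the local representatives $g(x+u)\exp(-|x|^2/2-\sum u_j\bar x_j)$. Every local representative of $\FF$ has the law of $\FF$. Thus (F1) and (F2) hold, and Lemma \ref{stable} and (S1) hold for $\FF$ with the same proofs.

Let $r=(e^{s_1},\dots,e^{s_n})$ and $b=ae^{-|r|^2/2}$. At a point of the torus with radii $r$, the shift adds a vector of length $b$ to the value of the local representative. It adds a matrix of norm $b|r|$ to the derivative, which is independent of the value. The Kac--Rice formula therefore gives
\begin{equation}\label{pa}
p^a(s)\le Ce^{-b^2}(1+b|r|)^n\,r_1\cdots r_n\le Ce^{-b^2/2}(1+|r|)^n\,r_1\cdots r_n .
\end{equation}
Note that $r_1\cdots r_n\,ds=dr$. We divide $\R^n$ into four regions.

(a) \emph{$|r|^2\le\ell$.} Here $b^2\ge a$, so $\int p^a\,ds=O(1)$ by \eqref{pa}. By Theorem \ref{hit} and Lemma \ref{limit} for the Kostlan ensemble, $p_\infty\ge c$ wherever all $r_j\ge1$. Hence $\int p_\infty\,ds\ge c(\log\ell)^n$ over this region.

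(b) \emph{$\ell<|r|^2\le4\ell$.} The numbers $u_j=\frac12\log(4\ell)-s_j$ are nonnegative, and the smallest of them is bounded. By \eqref{pa}, $p^a\le\min\{1,C\ell^ne^{-\sum u_j}\}$. Hence $\int p^a\,ds=O((\log\ell)^{n-1})$.

(c) \emph{$|r|^2>4\ell$ and $\min r_j<e^{-|r|}$.} The function $(1+|r|)^n$ is integrable with respect to $dr$ over $\{\min r_j<e^{-|r|}\}$. So $\int p^a\,ds=O(1)$.

(d) \emph{$|r|^2>4\ell$ and $\min r_j\ge e^{-|r|}$.} On the $2$-neighborhood of the torus, the shift has norm at most $e^{|r|^2/4-(|r|-2)^2/2}\le e^{-|r|^2/5}$. Applying (S1) with $Q=e^{|r|}$, we get
$$|p^a-p_\infty|\le Ce^{(n+1)|r|-|r|^2/10}.$$
Since $ds\le e^{n|r|}dr$ here, we have $\int|p^a-p_\infty|\,ds=O(1)$.

By \eqref{shift}, $\E[\xi\,\Xi]\le-c(\log\ell)^n+C(\log\ell)^{n-1}$, which is negative for large $a$. Thus $\xi$ is not almost surely zero. Since $\E\xi=0$, we have $\Var\xi>0$, and the proof of Theorem \ref{fluct} is complete. \qed

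\section*{Index of notation}

\begin{center}
\begin{tabular}{ll@{\qquad\qquad}ll}
$\A,\ \FF,\ \cone_v,\ T_t,\ p,\ p_\infty$ & \S\ref{s-results} & $\lambda,\ \ep$ & \eqref{eps}\\
$\Delta_v$ & \eqref{Delta} & $\Pi_d,\ D,\ \|g\|$ & \S\ref{s-back}\\
$\kappa_k$ & Theorem \ref{mean} & $F_x,\ j_x$ & \eqref{frame}\\
$\xi(B)$ & \eqref{xi} & $J,\ \rho_1,\ \rho_2$ & \eqref{KR}--\eqref{rho2}\\
$\tau_j,\ r_j,\ s_j$ & \eqref{radii} & $\mathcal R,\ \Theta$ & \S\ref{s-mean}\\
$\nu,\ \Lambda$ & \eqref{Lambda} & $H$ & \eqref{height}
\end{tabular}
\end{center}

\end{document}
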